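\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ho}{\mathcal{H}_0}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wg}{Wg}

\begin{document}

\title[Eigenvalues of random quantum channels]{Eigenvalues of random quantum channels: exact formulas and the circular law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic distribution of the complex eigenvalues of a random quantum channel on $n\times n$ matrices with an environment of dimension $l$. It was predicted that, apart from the eigenvalue $1$, they fill uniformly the disc of radius $l^{-1/2}$. We prove this circular law whenever $n$ and $l$ tend to infinity, with no relation between them, and we show that there are no outliers. For every fixed $l$ above an absolute constant we prove convergence to a Brown measure. The same proof gives the lemon-shaped law predicted for random Lindblad generators. Moments are computed by exact sums over permutations without fixed points. Small singular values are controlled, at all scales, by rotating the angular part of the underlying Gaussian matrix.
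\end{abstract}

\maketitle

\section{Introduction}

This paper is about the eigenvalues of a random \emph{quantum channel} (a completely positive, trace preserving linear map on matrices). Channels describe the evolution of open quantum systems, and they are the transfer operators of matrix product states. Their eigenvalues give the rates of relaxation in the first setting and the correlation lengths in the second. A typical channel is not a normal operator, so these eigenvalues are complex and cannot be read off from its singular values.

The precise problem is as follows. Let $V\colon\C^n\to\C^l\otimes\C^n$ be a Haar distributed isometry and put $\Phi(X):=\Tr_{\C^l}VXV^*$. We call $\C^n$ the \emph{system} and $\C^l$ the \emph{environment}. The choice $l=n^2$ gives the uniform measure on the convex set of all channels. The map $\Phi$ has $n^2$ eigenvalues, one of which equals $1$, and we ask how the others are distributed.

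This ensemble was introduced by Bruzda, Cappellini, Sommers and \.Zyczkowski \cite{BCSZ}. Simulations and a Gaussian approximation of the entries of $\Phi$ led to the prediction that the remaining eigenvalues fill uniformly the disc of radius $l^{-1/2}$; see also \cite{BSCSZ,KNPPZ}. For random Lindblad generators, the analogues of channels in continuous time, Denisov et al.\ \cite{DLTCZ} predicted a lemon-shaped region in place of the disc.

The rigorous results known to us concern Hermitian quantities and upper bounds. Aubrun and Nechita \cite{AN} found the singular values of realigned Wishart matrices, and Lancien, Oliveira Santos and Youssef \cite{LOY} treated self-adjoint channels. Bounds of order $l^{-1/2}$ on the second eigenvalue appear in \cite{GJN,LPG}. Hastings \cite{Has} obtained the constant $1$ in such a bound for mixtures of unitary conjugations, and the strong convergence theorem of \cite{BCo} controls norms of fixed polynomials in such conjugations. We know of no proof of either prediction, unless $l$ is so large that the central limit theorem applies to the whole matrix.

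The obstacle is the small singular values of $\Phi-z$. This matrix has $n^4$ entries but depends on only $ln^2$ random variables, so the usual arguments with independent rows are not available. Polynomials in Ginibre matrices \cite{CGH,Han} also have dependent entries, but there the number of random variables is comparable to the number of entries.

We start from the method used by Fukuda and \'Sniady \cite{FS} for the partial transpose of a random state. They write the constrained object as the angular part of a Gaussian matrix and express moments as exact sums over permutations. Centering suppresses the fixed points, and the other permutations are counted by their distance from a geodesic, up to orders which grow with the dimension. For channels this scheme gives the limiting moments and the sharp bound on the spectral radius. To it we add an estimate for small singular values. We rotate the angular part while the radial part stays fixed. Along such a rotation singular values cannot stay small for long if they move at all, and we prove that they do move.

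The plan of the paper is the following. Section \ref{sec:prelim} introduces the models and the moment formula. In Section \ref{sec:large} we let $l\to\infty$ at an arbitrary speed and prove the circular law, the lemon law and the absence of outliers. Section \ref{sec:fixed} deals with a fixed environment. Both sections use the estimate for small singular values proved in Section \ref{sec:small}. Section \ref{sec:end} says what remains open. Two technical lemmas and the quoted results are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrices, permutations and Brown measure}

We write $s_1(X)\ge s_2(X)\ge\cdots$ for the singular values of $X$. The trace norm, the Hilbert--Schmidt norm and the operator norm are $\|X\|_1$, $\|X\|_2$ and $\|X\|_\infty$. The same notation applies to linear maps on the Hilbert space $M_n$ of $n\times n$ matrices. The subspace of traceless matrices is $\Ho$, and $Q$ is the orthogonal projection onto it. The letters $c,C$ denote positive absolute constants which may change from line to line, and $n$ is always large.

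For $\alpha$ in the symmetric group $\mathfrak S_p$, the number of cycles is $\#\alpha$, and $|\alpha|=p-\#\alpha$ is the least number of transpositions with product $\alpha$. The set of permutations without fixed points is $\tilde{\mathfrak S}_p$. Its elements satisfy $\#\alpha\le p/2$, with equality exactly for involutions.

For a square matrix $T$, let $\mu_T$ and $\nu_T$ be the empirical distributions of its eigenvalues and of its singular values. For an element $x$ of a tracial von Neumann algebra, $\nu_x$ is the distribution of $|x|$. The \emph{Brown measure} $\mu_x$ is the probability measure on $\C$ determined by
\[
\int\log|w-z|\,d\mu_x(w)=\int\log s\,d\nu_{x-z}(s),\qquad z\in\C.
\]
The Brown measure of a standard circular element is uniform on the unit disc. For these notions and for the genus expansion we refer to \cite{MS}.

\subsection{Our models}

Let $G_1,\dots,G_l$ be independent $n\times n$ matrices whose entries are independent centered complex Gaussians of variance $1/n$. Put
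\begin{gather*}
\Psi(X):=\frac1l\sum_{i=1}^l G_iXG_i^*,\qquad
\Delta(X):=\sqrt l\,\Big(\Psi(X)-\frac{\Tr X}{n}I\Big),\\
S:=\Psi^*(I)=\frac1l\sum_{i=1}^lG_i^*G_i,\qquad W:=\Delta^*(I)=\sqrt l\,(S-I).
\end{gather*}
Thus $\Delta=\sqrt l\,(\Psi-\E\Psi)$, and $\Delta^*$ has the same distribution as $\Delta$.

The matrix $G:=l^{-1/2}\sum_ie_i\otimes G_i$ has the polar decomposition $G=VS^{1/2}$, in which $V$ is a Haar isometry independent of $S$. Hence the \emph{random channel} can be realized as
\[
\Phi(X)=\Tr_{\C^l}VXV^*=\Psi(S^{-1/2}XS^{-1/2}).
\]
The purely dissipative \emph{random Lindblad generator} with Gaussian jump operators (cf.\ \cite{DLTCZ,Can}) is
\[
\mathcal L(X):=\Psi(X)-\tfrac12(SX+XS).
\]
Both maps leave $\Ho$ invariant. Restriction to $\Ho$ removes one eigenvalue, which is $1$ for $\Phi$ and $0$ for $\mathcal L$. We study the rescaled restrictions
\[
T:=\sqrt l\,\Phi|_{\Ho}\qquad\text{or}\qquad T:=\sqrt l\,(\mathcal L+\mathrm{id})|_{\Ho}.
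\]
In both cases
\begin{equation}\label{eq:T}
TX=Q\big[\Delta(AXA)+BX+XB\big],\qquad X\in\Ho,
\end{equation}
where $(A,B)=(S^{-1/2},0)$ for the channel and $(A,B)=(I,-W/2)$ for the generator. Statements about $T$ refer to both models unless one is named.

\subsection{Moments of $\Delta$}

Let $W_L$ and $W_R$ be left and right multiplication by $W$. We identify the map $X\mapsto aXb$ with $a\otimes b^{\mathsf T}$. Then $\Delta,\Delta^*,W_L,W_R$ arise from
\[
G_i\otimes\overline{G_i},\qquad G_i^*\otimes G_i^{\mathsf T},\qquad G_i^*G_i\otimes I,\qquad I\otimes G_i^{\mathsf T}\overline{G_i}
\]
by centering, summing over $i$ and dividing by $\sqrt l$. Each of these four expressions has one unconjugated and one conjugated letter. Given a word $Z_1\cdots Z_p$ in the four operators, a permutation $\alpha\in\mathfrak S_p$ pairs the unconjugated letter of $Z_j$ with the conjugated letter of $Z_{\alpha(j)}$.

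\begin{lemma}\label{lem:moments}
For $Z_1,\dots,Z_p\in\{\Delta,\Delta^*,W_L,W_R\}$ we have
\begin{equation}\label{eq:moments}
\frac1{n^2}\,\E\Tr(Z_1\cdots Z_p)=\sum_{\alpha\in\tilde{\mathfrak S}_p}l^{\#\alpha-p/2}\,n^{-2g(\alpha)}.
\end{equation}
Here $g(\alpha)$ is a nonnegative integer which depends only on $\alpha$ and the word. It vanishes if and only if $\alpha$ pairs letters only within each tensor leg, and does so without crossings. The variance of $n^{-2}\Tr(Z_1\cdots Z_p)$ is $O_p(n^{-2})$, uniformly in $l$.
\end{lemma}

\begin{proof}
Ignore the centering at first. The trace is then $l^{-p/2}$ times a sum, over $i_1,\dots,i_p$, of products of two traces, one for each leg. After transposing the second leg, both are traces of words in the $G_i$ and $G_i^*$.

We apply the Wick formula. The pairing $\alpha$ forces $i_j=i_{\alpha(j)}$, which gives $l^{\#\alpha}$. By the genus expansion, a connected component of the pairing which involves $v$ traces and has genus $h$ gives $n^{2-2h-v}$. The total exponent is therefore $2-2g(\alpha)$, with $g(\alpha)$ as described.

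Replacing the $j$th factor by its mean amounts to imposing $\alpha(j)=j$. By inclusion and exclusion, centering deletes exactly the permutations with a fixed point. This proves \eqref{eq:moments}.

The variance of the trace is given by the same expansion with four traces, restricted to those $\alpha\in\tilde{\mathfrak S}_{2p}$ which connect the two copies of the word. For them the exponent of $n$ is at most $2$ and that of $l$ is at most $0$.
\end{proof}

For words in $\Delta$ and $\Delta^*$, a term with $g(\alpha)=0$ is a pair of noncrossing pairings, that is, a meander with $\#\alpha$ components. The alternating words give the meander polynomials, as in \cite{FS}.

We also need bounds on norms. Let $E_1$ be the projection onto the first $\lfloor n/2\rfloor$ coordinates of $\C^n$, and let $E_2:=I-E_1$.

\begin{lemma}\label{lem:norms}
There are absolute constants $C_0\ge1$ and $l_0$ such that the following holds for $l\ge l_0$. The event $\Omega$ defined by
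\[
\|\Delta\|_\infty\le C_0,\qquad \|\Delta(E)\|_\infty,\ \|\Delta^*(E)\|_\infty\le C_0\quad\text{for }E\in\{I,E_2\}
\]
has probability $1-O(e^{-n})$. On $\Omega$ the spectra of $S$ and $\Psi(I)$ lie in $[\frac12,\frac32]$, and $\|T\|_\infty\le2C_0$. Moreover, $\E\|T\|_\infty\le C$.
\end{lemma}

\begin{proof}
For $\Delta$ we follow Pisier \cite{Pis}. Let $(G_i')$ be an independent copy of $(G_i)$, and put $D:=l^{-1/2}\sum_iG_i\otimes\overline{G_i'}$. Jensen's inequality and the change of variables $(G_i\pm G_i')/\sqrt2$ give $\E\Tr(\Delta^*\Delta)^p\le4^p\,\E\Tr(D^*D)^p$. If $w(\alpha)\ge0$ is the contribution of the pairing $\alpha$ to $\E\Tr(G_1^*G_1)^p$, then
\[
\E\Tr(D^*D)^p=\sum_{\alpha,\beta\in\mathfrak S_p}l^{-|\alpha^{-1}\beta|}w(\alpha)w(\beta)\le\big(\E\Tr(G_1^*G_1)^p\big)^2.
\]
For $p=n$ the right-hand side is at most $C^n$ by Lemma \ref{lem:wishart}. Thus $\E\|\Delta\|_\infty^{2n}\le C^n$, and Markov's inequality applies.

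The matrices $\Psi(E)$ and $\Psi^*(E)$ are Wishart matrices with at least $ln/2$ degrees of freedom. Lemma \ref{lem:wishart} gives the other conditions of $\Omega$. It also gives $\E\|W\|_\infty\le C$ and, for $l\ge l_0$, $\Pr\{\|S-I\|_\infty>\frac12\}\le2e^{-cln}$. The assertions on $\Omega$ follow from \eqref{eq:T} once $l_0\ge4C_0^2$.

Finally, for the generator $\|T\|_\infty\le\|\Delta\|_\infty+\|W\|_\infty$. For the channel $\|T\|_\infty\le2\|\Delta\|_\infty$ when $\|S-I\|_\infty\le\frac12$. Otherwise we use $\|T\|_\infty\le\sqrt{ln}$, which holds because $\Phi$ contracts the trace norm.
\end{proof}

The constant $l_0$ will be increased a finite number of times.

\section{The case when both the system and the environment are large}\label{sec:large}

In this section $l=l_n$ depends on $n$. Theorem \ref{thm:circular} describes the bulk of the spectrum, and Theorem \ref{thm:radius} describes its edge.

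\subsection{Limiting eigenvalues}

\begin{thm}\label{thm:circular}
Suppose that $l\to\infty$ as $n\to\infty$, at any speed. Then the following limits hold weakly in probability.
\begin{enumerate}
\item[a)] For the random channel, $\mu_T$ converges to the uniform distribution on the unit disc.
\item[b)] For the random Lindblad generator, $\mu_T$ converges to the Brown measure of $\mathbf c-\frac12(\mathbf s_1+\mathbf s_2)$. Here $\mathbf s_1,\mathbf s_2$ are commuting, classically independent standard semicircular elements, and $\mathbf c$ is a standard circular element free from the pair.
\end{enumerate}
\end{thm}

Let $\kappa$ be the distribution of $\frac12(\mathbf s_1+\mathbf s_2)$. By \cite{HZ}, the support of the measure in b) is the closure of
\[
\Big\{z\in\C:\int|z-x|^{-2}\,d\kappa(x)>1\Big\}.
\]
This is the lemon of \cite{DLTCZ}.

\begin{proof}[Proof of Theorem \ref{thm:circular}]
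The terms of \eqref{eq:moments} which survive the limit are the involutions with $g(\alpha)=0$. Such an involution pairs whole factors. Since no letter is paired across the legs, each pair has one of the types $(\Delta,\Delta^*)$, $(W_L,W_L)$ and $(W_R,W_R)$. The first type occupies both legs, and each of the others occupies one. So the only crossings allowed are between a pair of $W_L$'s and a pair of $W_R$'s.

These pairings count the joint moments of $\mathbf c,\mathbf c^*,\mathbf s_1,\mathbf s_2$. Indeed, such a moment is a sum over noncrossing pairings of the letters $\mathbf c$ with the letters $\mathbf c^*$. Each region cut out by the pairing contributes a moment of $\mathbf s_1$ times a moment of $\mathbf s_2$. Together with the variance bound, this shows that $(\Delta,W_L,W_R)$ converges to $(\mathbf c,\mathbf s_1,\mathbf s_2)$ in $*$-moments, in probability.

On $\Omega$ all these operators are bounded. For the generator $TQ=Q(\Delta-\frac12W_L-\frac12W_R)Q$. For the channel $\|TQ-Q\Delta Q\|_\infty\le Cl^{-1/2}$ by \eqref{eq:T}. Since $\mathrm{id}-Q$ has rank one, $T$ converges in $*$-moments to $\mathbf c$ in case a) and to $\mathbf c-\frac12(\mathbf s_1+\mathbf s_2)$ in case b). Corollary \ref{cor:brown} below turns this into convergence of the eigenvalues.
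\end{proof}

\subsection{Behavior of extreme eigenvalues}

Order the eigenvalues of $\Phi$ so that $1=\lambda_1\ge|\lambda_2|\ge\cdots$. Theorem \ref{thm:circular} leaves room for $o(n^2)$ of them outside the disc. We now exclude these.

\begin{thm}\label{thm:radius}
For every sequence $l=l_n\ge1$, almost surely for all large $n$,
\[
|\lambda_2|\le\frac{1+n^{-1/8}}{\sqrt l}.
\]
If $l\to\infty$, then $\sqrt l\,|\lambda_2|\to1$ in probability.
\end{thm}

\begin{proof}
Let $2k$ be the largest even integer not exceeding $n^{1/7}$. We have $(\sqrt l\,|\lambda_2|)^{2k}\le\|T^k\|_2^2$. By Lemma \ref{lem:high} below, the stated inequality fails with probability at most $n^5(1+n^{-1/8})^{-2k}$. This is summable in $n$, so the Borel--Cantelli lemma applies. The matching lower bound follows from Theorem \ref{thm:circular}.
\end{proof}

\begin{lemma}\label{lem:high}
For the random channel, $\E\|T^k\|_2^2\le n^5$ whenever $l\ge1$, $2k\le n^{1/7}$ and $n$ exceeds an absolute constant.
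\end{lemma}

As in Lemma \ref{lem:moments}, the absence of fixed points keeps the powers of $l$ in check. Here it comes from the projections $Q$, which can be inserted between the factors because $\Phi$ preserves the trace. The use of long powers goes back to Hastings \cite{Has}.

\begin{proof}
Put $p=2k$. The entries of $\Phi$ and $Q$ are
\[
\Phi_{aa',bb'}=\sum_iV_{ia,b}\overline{V_{ia',b'}},\qquad
Q_{aa',bb'}=\delta_{ab}\delta_{a'b'}-\tfrac1n\delta_{aa'}\delta_{bb'}.
\]
We expand $\|T^k\|_2^2=l^k\|(Q\Phi Q)^k\|_2^2$ and get
\[
l^k\sum\ \prod_{j=1}^pV_{i_ja_j,b_j}\overline{V_{i_ja_j',b_j'}}\cdot
Q_{a_ka_k',a_p'a_p}\,Q_{b_1b_1',b_{k+1}'b_{k+1}}\prod_{j\ne k,p}Q_{a_ja_j',b_{j+1}b_{j+1}'},
\]
where the sum runs over all indices. We call the first two factors $Q$ the \emph{end factors}. By Lemma \ref{lem:weingarten},
\begin{equation}\label{eq:wg}
\E\|T^k\|_2^2=l^k\sum_{\alpha,\beta\in\mathfrak S_p}\Wg(\alpha^{-1}\beta)\,l^{\#\alpha}\,F(\alpha,\beta).
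\end{equation}
Here $F(\alpha,\beta)$ is the sum of the product of the $p$ factors $Q$ over all indices with $a_j=a'_{\alpha(j)}$ and $b_j=b'_{\beta(j)}$. Since $Q(I)=0$, it vanishes if $\alpha$ or $\beta$ has a fixed point. We may thus assume that $\alpha,\beta\in\tilde{\mathfrak S}_p$, so that $\#\alpha\le k$.

First, we bound $F$. Let $u$ be the number of $j$ with $\beta(j+1)\ne\alpha(j)+1$, where addition is modulo $p$. Expand every $Q$, and let $J$ be the set of factors in which the second term is chosen. The resulting term is $\pm n^{f-|J|}$, where $f$ is the number of loops of the following graph. Its vertices are the $4p$ indices $a_j,a'_j,b_j,b'_j$. It has $2p$ \emph{permutation edges} given by $\alpha$ and $\beta$, and two \emph{$Q$-edges} for each factor $Q$. The two kinds of edges alternate along every loop.

Set aside the loops which use a $Q$-edge of an end factor outside $J$. There are at most four of them. Every other loop has at least two permutation edges, because there are no fixed points. Along such a loop the letter changes between $a$ and $b$ precisely on the $Q$-edges outside $J$. So a loop with exactly two permutation edges is of one of two kinds:
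\begin{itemize}
\item both of its $Q$-edges come from $J$, and there are at most $|J|$ such loops;
\item neither does, which requires $\beta(j+1)=\alpha(j)+1$ for the index $a_j$ on the loop, and there are at most $p-u$ such loops.
\end{itemize}
If $f_2$ is the number of loops of these two kinds, then
\[
f\le4+f_2+\frac{2p-2f_2}{3}\le4+p-\frac u3+\frac{|J|}3 .
\]
Summation over $J$ gives
\[
|F(\alpha,\beta)|\le n^{4+p-u/3}(1+n^{-2/3})^p\le2n^{4+p-u/3}.
\]

Next, we count the pairs $(\alpha,\beta)$ with given $u$ and given $s=|\alpha^{-1}\beta|$. There are at most $p^{2s}$ choices of $\alpha^{-1}\beta$, and it moves at most $2s$ points. Hence $\alpha(j+1)\ne\alpha(j)+1$ for at most $u+2s$ values of $j$. The permutation $\alpha$ is determined by $\alpha(1)$ and a list of $u+2s$ pairs $(j,\alpha(j+1))$ covering these values. So there are at most $p^{1+2u+6s}$ pairs.

Finally, we insert $|\Wg(\alpha^{-1}\beta)|\le2\cdot4^s(ln)^{-p-s}$ into \eqref{eq:wg} and obtain
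\[
\E\|T^k\|_2^2\le4pn^4\sum_{s,u\ge0}\Big(\frac{4p^6}{n}\Big)^s\Big(\frac{p^2}{n^{1/3}}\Big)^u\le16pn^4\le n^5.\qedhere
\]
\end{proof}

\subsection{Implications for quantum information theory}

For a channel drawn uniformly from the set of all channels, the two theorems give $|\lambda_2|=(1+o(1))/n$ and the circular law on the disc of this radius. For general $l\geq2$, the map $\Phi$ is the transfer operator of a random translation invariant matrix product state with physical dimension $l$ and bond dimension $n$. Its correlation length $-1/\log|\lambda_2|$ is at most $(2+o(1))/\log l$.

\section{The case when the environment is fixed}\label{sec:fixed}

For fixed $l$ all meanders contribute to \eqref{eq:moments}, and the limit lives in a tensor product. Let $\mathbf c_1,\dots,\mathbf c_l$ be free standard circular elements of a tracial von Neumann algebra $\mathcal A$. Put $\mathbf h:=\frac1l\sum_i\mathbf c_i^*\mathbf c_i$ and $\mathbf w:=\sqrt l\,(\mathbf h-1)$. In $\mathcal A\,\overline\otimes\,\mathcal A^{\mathrm{op}}$ define
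\begin{align*}
x_l&:=\frac1{\sqrt l}\sum_{i=1}^l\mathbf c_i\mathbf h^{-1/2}\otimes\big(\mathbf c_i\mathbf h^{-1/2}\big)^*,\\
y_l&:=\frac1{\sqrt l}\sum_{i=1}^l\mathbf c_i\otimes\mathbf c_i^*-\frac{\mathbf w\otimes1+1\otimes\mathbf w}2 .
\end{align*}

\begin{thm}\label{thm:fixed}
Fix $l\ge l_0$. As $n\to\infty$, the measure $\mu_T$ converges weakly in probability to $\mu_{x_l}$ for the channel and to $\mu_{y_l}$ for the generator. The measure $\mu_{x_l}$ is rotation invariant, has no atoms and is supported in the closed unit disc. It tends to the uniform distribution on the disc as $l\to\infty$.
\end{thm}

\begin{proof}
By Voiculescu's theorem \cite{MS}, $(G_i)$ converges to $(\mathbf c_i)$ in $*$-moments, in probability. On $\Omega$ these matrices are bounded and the spectrum of $S$ lies in $[\frac12,\frac32]$. By polynomial approximation the convergence extends to words containing $S^{-1/2}$.

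The normalized trace of $X\mapsto aXb$ is the product of the normalized traces of $a$ and $b$. Hence $\sqrt l\,\Phi$ and $\sqrt l\,(\mathcal L+\mathrm{id})$ converge in $*$-moments to $x_l$ and $y_l$. Restriction to $\Ho$ is a bounded change of rank one, so Corollary \ref{cor:brown} gives the first claim.

Multiplying all $\mathbf c_i$ by a phase in the first leg only shows that $e^{i\theta}x_l$ has the same $*$-distribution as $x_l$. Theorem \ref{thm:wegner} gives $\nu_{x_l-z}([0,\eta))\le C\eta^{1/3}$ for every $z$. So the logarithmic potential of $\mu_{x_l}$ is finite everywhere, and there are no atoms. The support is bounded by Theorem \ref{thm:radius}. If the last claim failed, Theorem \ref{thm:circular} would fail along a slowly growing sequence $l_n$.
\end{proof}

\section{Behavior of small singular values}\label{sec:small}

\subsection{The estimate}

The next bound is uniform in $l$ and holds at every scale. It therefore controls the least singular value and the intermediate ones together.

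\begin{thm}\label{thm:wegner}
For $l\ge l_0$ there is an event $\Omega'\subset\Omega$ of probability $1-O(e^{-n})$ such that
\[
\E\big[\mathbf 1_{\Omega'}\,\nu_{T-z}([0,\eta])\big]\le C\eta^{1/3}
\qquad\text{for all }z\in\C,\ 0<\eta\le1.
\]
\end{thm}

\begin{corollary}\label{cor:brown}
Let $l=l_n\ge l_0$. If $T$ converges to $x$ in $*$-moments, in probability, then $\mu_T\to\mu_x$ weakly in probability.
\end{corollary}

\begin{proof}
Integration by parts in Theorem \ref{thm:wegner} gives
\[
\E\Big[\mathbf 1_{\Omega'}\int_{[0,\eta]}|\log s|\,d\nu_{T-z}(s)\Big]\le C\eta^{1/3}(1+|\log\eta|).
\]
Now apply Lemma \ref{lem:girko}.
\end{proof}

The proof of the theorem averages over a one-parameter family, in the spirit of Wegner \cite{Weg}. Our family is not monotone, and Lemma \ref{lem:rotation} takes the place of monotonicity. To measure how spread out the singular values of $X\in M_n$ are, we use
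\[
\omega(X):=\max_j\,(j/n)^{3/4}s_j(X).
\]
We also put $m:=\lceil c_1n\rceil$, where $c_1$ is the constant of Lemma \ref{lem:net}. The event $\Omega'$ is the one given by that lemma.

\begin{proof}[Proof of Theorem \ref{thm:wegner}]
Since $\|T\|_\infty\le2C_0$ on $\Omega$, we may assume that $|z|\le2C_0+1$. Let $P$ and $\tilde P$ be the spectral projections of $(T-z)^*(T-z)$ and $(T-z)(T-z)^*$ for the interval $[0,\eta^2]$. They have the same rank, which we write as $tn^2$. By Jensen's inequality it suffices to prove that $\E[\mathbf 1_{\Omega'}t^3]\le C\eta$.

Let $R$ be a uniformly random projection of rank $\lfloor ln/2\rfloor$ on $\C^l\otimes\C^n$, independent of $G$. The flow $(G,R)\mapsto(e^{i\theta R}G,R)$ preserves the joint distribution. It fixes $S$ and replaces $V$ by $e^{i\theta R}V$. Let $T_\theta$ be the operator $T$ built from $e^{i\theta R}G$. Up to terms which do not depend on $\theta$,
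\[
T_\theta X=\sqrt l\,\Tr_{\C^l}\big(e^{i\theta R}V\hat XV^*e^{-i\theta R}\big),
\]
where $\hat X=X$ for the channel and $\hat X=S^{1/2}XS^{1/2}$ for the generator. Since $e^{i\theta R}=I+(e^{i\theta}-1)R$, this is a trigonometric polynomial of degree one. We denote its derivative by $T_\theta'$ and estimate $\|\tilde PT_0'P\|_2^2$ in two ways.

\emph{Upper bound.} The quantity $\Lambda:=\max_\theta\|T_\theta'\|_\infty$ is invariant under the flow. We have
\[
T'_\theta=\tfrac12(T_{\pi/2}-T_{-\pi/2})\cos\theta+\tfrac12(T_\pi-T_0)\sin\theta,
\]
so $\E\Lambda\le2\E\|T\|_\infty\le C$. By the invariance of the distribution and Lemma \ref{lem:rotation},
\begin{equation}\label{eq:upper}
\E\|\tilde PT_0'P\|_2^2\le\E\Big[\frac{\Lambda}{2\pi}\int_0^{2\pi}\|\tilde P_\theta T'_\theta P_\theta\|_1\,d\theta\Big]\le C\eta n^2.
\end{equation}

\emph{Lower bound.} Fix $G$ in $\Omega'$, and suppose that $t^{1/4}\ge700\eta$. For $X,Y\in\Ho$,
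\[
\langle Y,T_0'X\rangle=i\sqrt l\,\Tr(RK),\qquad K:=[V\hat XV^*,\,I\otimes Y^*].
\]
The commutator $K$ is traceless, and conjugation by the unitary group acts irreducibly on traceless matrices. Schur orthogonality therefore gives
\begin{equation}\label{eq:schur}
\E_R|\langle Y,T_0'X\rangle|^2=l\,\frac{\|R-\frac{\Tr R}{ln}I\|_2^2}{l^2n^2-1}\,\|K\|_2^2\ge\frac{\|K\|_2^2}{4n}.
\end{equation}

Take $X$ and $Y$ independent and uniform on the unit spheres of the ranges of $P$ and $\tilde P$. Then $\|(T-z)X\|_2\le\eta$ and $\|(T-z)^*Y\|_2\le\eta$. By Lemma \ref{lem:sphere}, with probability at least $\frac14$ both $\sqrt n\,\omega(X)$ and $\sqrt n\,\omega(Y)$ are at least $t^{1/4}/7\ge100\eta$. In this case Lemma \ref{lem:spread} gives $s_m(X)\ge\omega(X)$ and $s_m(Y)\ge\omega(Y)$. Since $s_m(\hat X)\ge s_m(X)/2$, Lemma \ref{lem:commutator} gives
\[
\|K\|_2^2\ge cn\,\omega(X)^2\omega(Y)^2\ge ct/n.
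\]
Together with \eqref{eq:schur}, this yields
\begin{equation}\label{eq:lower}
\E_R\|\tilde PT_0'P\|_2^2=(tn^2)^2\,\E_{X,Y,R}|\langle Y,T_0'X\rangle|^2\ge ct^3n^2.
\end{equation}

At the other points of $\Omega'$ we have $t^3\le(700\eta)^{12}\le C\eta$. Comparing \eqref{eq:upper} with \eqref{eq:lower}, we conclude that $\E[\mathbf 1_{\Omega'}t^3]\le C\eta$.
\end{proof}

\subsection{Approximate eigenvectors}

It remains to prove the three lemmas used in the lower bound. The first one holds for any subspace.

\begin{lemma}\label{lem:sphere}
Let $X$ be uniform on the unit sphere of a complex subspace of $M_n$ of dimension $k=tn^2\ge1$. Then $\sqrt n\,\omega(X)\ge t^{1/4}/7$ with probability at least $\frac12$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_k$ be an orthonormal basis of the subspace. Write $X$ as the angular part of a standard Gaussian vector. The Wick formula and the independence of the radial part give
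\[
\E\sum_js_j(X)^4=\frac{\Tr(\sum_aX_aX_a^*)^2+\Tr(\sum_aX_a^*X_a)^2}{k(k+1)}.
\]
Both inner sums have trace $k$. They are at most $nI$, as one sees by completing the basis to a basis of $M_n$. So the expectation is at most $2/(tn)$, and $\sum_js_j^4\le4/(tn)$ with probability at least $\frac12$.

At most $n(\omega/u)^{4/3}$ singular values exceed $u$, where $\omega=\omega(X)$. We split the singular values at $v=\sqrt{8/(tn)}$ and get, on the above event,
\[
1=\sum_js_j^2\le\frac1{v^2}\sum_js_j^4+\int_0^v2u\,n\Big(\frac\omega u\Big)^{4/3}du\le\frac12+6\,(\sqrt n\,\omega)^{4/3}t^{-1/3}.
\]
The claim follows because $12^{3/4}<7$.
\end{proof}

The second lemma says that an approximate eigenvector of $T$, viewed as a matrix, has a positive proportion of large singular values.

\begin{lemma}\label{lem:spread}
On $\Omega'$, let $|z|\le2C_0+1$ and let $X\in\Ho$ be nonzero. Suppose that $e=(T-z)X$ or $e=(T-z)^*X$ satisfies $\|e\|_2\le\sqrt n\,\omega(X)/100$. Then $s_m(X)\ge\omega(X)$.
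\end{lemma}

\begin{proof}
Let the maximum defining $\omega(X)$ be attained at $j=r$, and scale $X$ so that $s_r(X)=1$. Then
\[
s_j(X)\le(r/j)^{3/4},\qquad\omega(X)\le1,\qquad\sqrt n\,\omega(X)\le\sqrt r .
\]
If $r>c_1n$, then $r\ge m$ and we are done. We assume that $r\le c_1n$ and contradict Lemma \ref{lem:net}.

First let $e=(T-z)X$. By \eqref{eq:T} there is a scalar $\zeta$ with
\[
\Delta(AXA)-X'=e+\zeta I,\qquad X':=(z-B)X-XB.
\]
On $\Omega$ we have $\frac23I\le A^2\le2I$ and $\|B\|_\infty\le C_0/2$. Hence $s_r(AXA)\ge\frac12$. Using $s_{2j-1}(a+b)\le s_j(a)+s_j(b)$, we see that $AXA$ and $X'$ belong to the set $\mathcal B_r$ of Lemma \ref{lem:net}. Since $E_1E_2=0$, that lemma gives $\|e\|_2\ge\sqrt r/24$, a contradiction.

Now let $e=(T-z)^*X$. Since $T^*X=Q[A\Delta^*(X)A+BX+XB]$, there is a scalar $\zeta$ with
\begin{gather*}
\Delta^*(X)-X'=A^{-1}eA^{-1}+\zeta A^{-2},\\
X':=A^{-1}\big[(\bar z-B)X-XB\big]A^{-1}\in\mathcal B_r.
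\end{gather*}
For the generator $E_1A^{-2}E_2=0$. For the channel $A^{-2}=S$ and $n\zeta=\Tr[\Delta(S^{-1})X]$. Here
\[
\|\Delta(S^{-1})\|_\infty\le\|\Delta(I)\|_\infty+\sqrt l\,\big(\|\Psi(I)\|_\infty+1\big)\|S^{-1}-I\|_\infty\le6C_0
\]
and $\|X\|_1\le4n\,\omega(X)$. Thus
\[
\|\zeta E_1SE_2\|_2\le24C_0\,\omega(X)\cdot C_0\sqrt{n/l}\le\sqrt r/100
\]
if $l_0$ is large. In both models we find
\[
\|E_1(\Delta^*(X)-X')E_2\|_2\le\tfrac32\|e\|_2+\sqrt r/100<\sqrt r/24,
\]
which again contradicts Lemma \ref{lem:net}.
\end{proof}

The third lemma shows that the rotation couples any two such matrices.

\begin{lemma}\label{lem:commutator}
On $\Omega$, let $Y\in\Ho$ satisfy $s_m(Y)\ge\omega(Y)$. Then for every $X\in M_n$,
\[
\big\|[VXV^*,\,I\otimes Y^*]\big\|_2\ge c\sqrt n\,s_m(X)\,\omega(Y).
\]
\end{lemma}

\begin{proof}
We may assume that $\omega(Y)=1$. First we show that $Z:=\Phi^*(Y^*)$ is small. Put $\delta=l^{-1/2}$, and write $Y=Y_1+Y_2$, where $Y_1$ carries the singular values with index $j\le\delta n$. Then
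\[
|\Tr Y_2|=|\Tr Y_1|\le\|Y_1\|_1\le4\delta^{1/4}n,\qquad\|Y_2\|_2\le\delta^{-3/4}\sqrt n .
\]
It follows that
\[
\|\Psi^*(Y)\|_1\le\|\Psi(I)\|_\infty\|Y_1\|_1+|\Tr Y_2|+C_0\sqrt{n/l}\,\|Y_2\|_2\le Cl^{-1/8}n.
\]
Since $Z=S^{-1/2}\Psi^*(Y)^*S^{-1/2}$, also $\|Z\|_1\le Cl^{-1/8}n$.

Next, take the span of $m$ leading eigenvectors of $XX^*$, and intersect it with the orthogonal complement of $\lfloor m/2\rfloor$ leading eigenvectors of $Z^*Z$. The projection $\Pi$ onto this intersection satisfies
\[
m/2\le\Tr\Pi\le m,\qquad XX^*\ge s_m(X)^2\Pi,\qquad\|Z\Pi\|_\infty\le2\|Z\|_1/m.
\]
Multiply the commutator by $I-VV^*$ on the left and by $V$ on the right. This shows that its squared norm is at least
\begin{equation}\label{eq:defect}
\|(I-VV^*)(I\otimes Y^*)VX\|_2^2\ge s_m(X)^2\Big(\Tr[YY^*\Phi(\Pi)]-\|Z\Pi\|_2^2\Big).
\end{equation}

Finally, $YY^*$ dominates a projection $\Pi_Y$ of rank $m$. With $\tilde\Pi:=S^{-1/2}\Pi S^{-1/2}$ we have
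\[
\Tr[\Pi_Y\Phi(\Pi)]=\frac mn\Tr\tilde\Pi+\frac{\Tr[\Pi_Y\Delta(\tilde\Pi)]}{\sqrt l}\ge\Big(\frac{c_1^2}3-\frac{2C_0}{\sqrt l}\Big)n,
\]
while $\|Z\Pi\|_2^2\le Cc_1^{-1}l^{-1/4}n$. We keep $c_1$ fixed and increase $l_0$. The bracket in \eqref{eq:defect} is then at least $c_1^2n/4$.
\end{proof}

\section{Concluding remark}\label{sec:end}

We proved the circular law for random quantum channels, with no outliers, and the lemon law for random Lindblad generators, for every growing environment. For a fixed environment we identified the limit when $l\ge l_0$. The constant $l_0$ is absolute, but we have not tried to make it small. For $2\le l<l_0$ the upper bound of Theorem \ref{thm:radius} still holds, but the convergence of $\mu_T$ remains open. It would follow from versions of Lemmas \ref{lem:spread} and \ref{lem:commutator} for these values. We also do not know a formula for the measure $\mu_{x_l}$.

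\appendix

\section{Lemmas for Section \ref{sec:small}}

The first lemma is deterministic. It is a matrix form of the classical fact that the variation of a bounded rational function is controlled by its degree. The proof uses the Blaschke factors of Potapov \cite{Pot}.

\begin{lemma}\label{lem:rotation}
Let $M(\theta)=M_{-1}e^{-i\theta}+M_0+M_1e^{i\theta}$, where the coefficients are $N\times N$ matrices, and let $\eta>0$. Let $P_\theta$ and $\tilde P_\theta$ be the spectral projections of $M(\theta)^*M(\theta)$ and $M(\theta)M(\theta)^*$ for $[0,\eta^2]$. Then
\[
\int_0^{2\pi}\|\tilde P_\theta M'(\theta)P_\theta\|_1\,d\theta\le8\pi\eta N.
\]
\end{lemma}

\begin{proof}
Consider the Hermitian matrix $H$ and its Cayley transform $U$,
\[
H:=\begin{pmatrix}0&M\\M^*&0\end{pmatrix},\qquad U:=(H+i\eta)(H-i\eta)^{-1}.
\]
Differentiation gives $(H-i\eta)U'(H-i\eta)=-2i\eta H'$. The spectral projection of $H$ for $[-\eta,\eta]$ is $\tilde P_\theta\oplus P_\theta$, and on its range $H-i\eta$ has norm at most $\sqrt2\,\eta$. Compressing the identity to this range, we get
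\[
2\|\tilde P_\theta M'P_\theta\|_1\le\eta\|U'\|_1.
\]
So it suffices to show that $\int_0^{2\pi}\|U'\|_1\,d\theta\le16\pi N$.

Put $w=e^{i\theta}$ and $F_\pm(w):=w(H\pm i\eta)$, so that $U=F_+F_-^{-1}$. The $F_\pm$ are matrix polynomials in $w$ of degree at most two. Their determinants have no zeros on the unit circle, and each has at most $4N$ zeros inside it.

Suppose that a matrix function $F$ is holomorphic near the closed disc, and that $v^*F(\xi)=0$ for a unit vector $v$ and a point $|\xi|<1$. Define
\[
b(w):=I-vv^*+\frac{w-\xi}{1-\bar\xi w}\,vv^*.
\]
Then $b^{-1}F$ is again holomorphic near the closed disc, and its determinant has one zero fewer. On the circle $b$ is unitary, and $\int_0^{2\pi}\|\frac{d}{d\theta}b(e^{i\theta})\|_1\,d\theta=2\pi$.

By induction $F_\pm=B_\pm O_\pm$, where $B_\pm$ is a product of at most $4N$ such factors and $O_\pm$ is holomorphic and invertible near the closed disc. The function $O:=O_+O_-^{-1}=B_+^{-1}UB_-$ is unitary on the circle. By the maximum principle both $O$ and $O^{-1}$ are contractions in the disc. So $O$ is holomorphic and unitary there, hence constant. Thus $U=B_+OB_-^{-1}$ is a product of a constant unitary and at most $8N$ factors $b^{\pm1}$. The product rule finishes the proof.
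\end{proof}

The second lemma is a net argument, similar to those used for compressible vectors in \cite{RV}. For an integer $r\ge1$ let
\[
\mathcal B_r:=\big\{X\in M_n:\ s_j(X)\le11C_0\,(r/j)^{3/4}\text{ for all }j\big\}.
\]

\begin{lemma}\label{lem:net}
There are absolute constants $c_1\in(0,1)$ and $l_0$ with the following property. For $l\ge l_0$ there is an event $\Omega'\subset\Omega$ of probability $1-O(e^{-n})$ on which
\[
\|E_1(\Delta(X)-X')E_2\|_2\ge\sqrt r/24
\]
for all $1\le r\le c_1n$ and all $X,X'\in\mathcal B_r$ with $s_r(X)\ge\frac12$. The same holds on $\Omega'$ with $\Delta^*$ in place of $\Delta$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $\Delta$. Put $\gamma:=\sqrt{c_1}+C_0/\sqrt{l_0}$, and assume that $l_0\ge36C_0^2$.

First, fix $r$, $X$ and $X'$. Choose a projection $\Pi$ of rank $r$ with $X^*X\ge\Pi/4$, and let $\Sigma:=E_2\Psi(\Pi)E_2$. On $\Omega$ we have
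\begin{equation}\label{eq:sigma}
\Tr\Sigma=\Tr[\Pi\Psi^*(E_2)]\ge\frac r3,\qquad
\|\Sigma\|_2\le\frac r{\sqrt n}+C_0\sqrt{\frac rl}\le\gamma\sqrt r .
\end{equation}
The matrix $\Sigma$ depends only on the lower halves $E_2G_i$. We condition on these, and assume that $\Sigma$ satisfies the bounds in \eqref{eq:sigma}. The upper $\lfloor n/2\rfloor\ge n/3$ rows of
\[
E_1\Delta(X)E_2=l^{-1/2}\sum_i(E_1G_i)X(E_2G_i)^*
\]
are then independent complex Gaussian vectors. Their covariance is $\frac1nE_2\Psi(X^*X)E_2\ge\frac1{4n}\Sigma$. Put $\tau:=1/(3\gamma^2)$. For such a row $g$ and any fixed vector $h$,
\[
\E e^{-4n\tau\|g-h\|^2}\le\det(I+\tau\Sigma)^{-1}\le e^{-\tau\Tr\Sigma+\tau^2\|\Sigma\|_2^2/2}\le e^{-\tau r/6}.
\]
Markov's inequality now gives
\begin{equation}\label{eq:smallball}
\Pr\big(\Omega\cap\big\{\|E_1(\Delta(X)-X')E_2\|_2\le\sqrt r/12\big\}\big)\le e^{-\tau nr/36}.
\end{equation}

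Next, we claim that for $0<\delta<1$ the set $\mathcal B_r$ can be covered by $e^{C_\delta nr}$ Hilbert--Schmidt balls of radius $\delta\sqrt r$, where $C_\delta$ depends only on $\delta$. Let $D$ be a multiple of $r$. If $D/r$ is large enough in terms of $\delta$, the singular values with $j>D$ contribute at most $\delta\sqrt r/2$. Split the others into the blocks $2^{-i-1}D<j\le2^{-i}D$, where $0\le i\le\log_2D$. The $i$th block has rank at most $2^{-i}D$ and norm at most $C2^i\sqrt r$.

A matrix of rank at most $d$ in the unit ball is the product of an $n\times d$ contraction and a $d\times n$ matrix in the unit ball. By volume comparison in each factor, such matrices admit an $\varepsilon$-net of size $(5/\varepsilon)^{4nd}$. We approximate the $i$th block within $2^{-i-2}\delta\sqrt r$. The logarithm of the number of choices is at most
\[
\sum_{i\ge0}4n\,2^{-i}D\log(C4^i/\delta)\le C_\delta nr,
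\]
which proves the claim.

Finally, take $\delta:=1/(48(C_0+1))$. Both $\mathcal B_r$ and its subset $\{s_r(X)\ge\frac12\}$ contain $2\delta\sqrt r$-nets of size at most $e^{C_\delta nr}$. On $\Omega$, passing to the nets changes the norm in question by at most $2\delta(C_0+1)\sqrt r=\sqrt r/24$. Choose $c_1$ small and $l_0$ large, so that $\tau/36\ge2C_\delta+1$. By \eqref{eq:smallball} and the union bound, the part of $\Omega$ on which the conclusion fails has probability at most $\sum_{r\ge1}e^{-nr}$.
\end{proof}

\section{Results from random matrix theory}

We state here the three published results which were used quantitatively. The first is the complex form of \cite[Theorem 4.6.1]{Ver}. It follows by applying that theorem to the real matrix $\sqrt2\,(\operatorname{Re}Z,\operatorname{Im}Z)$.

\begin{lemma}\label{lem:wishart}
Let $Z$ be a $d\times n$ matrix of independent standard complex Gaussians. Let $u\ge0$ and $\varepsilon:=C(\sqrt n+u)/\sqrt d$. Then
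\[
\Pr\big\{\|d^{-1}Z^*Z-I\|_\infty>\max(\varepsilon,\varepsilon^2)\big\}\le2e^{-u^2}.
\]
\end{lemma}

\begin{lemma}[Weingarten formula \cite{CS}, with the bound of \cite{CM}]\label{lem:weingarten}
For a Haar unitary matrix $U$ of size $d\ge p$,
\[
\E\prod_{j=1}^pU_{x_jy_j}\overline{U_{x_j'y_j'}}=\sum_{\alpha,\beta\in\mathfrak S_p}\Wg(\alpha^{-1}\beta)\prod_{j=1}^p\delta_{x_jx'_{\alpha(j)}}\delta_{y_jy'_{\beta(j)}},
\]
where the function $\Wg$ depends only on $d$ and $p$. If $d^2\ge12p^{7/2}$, then $|\Wg(\sigma)|\le2\cdot4^{|\sigma|}d^{-p-|\sigma|}$.
\end{lemma}

\begin{lemma}[Girko's Hermitization, {\cite[Lemma 4.3]{BCh}}]\label{lem:girko}
Let $T_n$ be random matrices with $\Pr\{\|T_n\|_\infty\le C\}\to1$, which converge to $x$ in $*$-moments, in probability. Suppose that for almost every $z\in\C$ and every $\varepsilon>0$,
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\Pr\Big\{\int_{[0,\eta]}|\log s|\,d\nu_{T_n-z}(s)>\varepsilon\Big\}=0.
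\]
Then $\mu_{T_n}\to\mu_x$ weakly in probability.
\end{lemma}

\begin{thebibliography}{99}

\bibitem{AN} G.~Aubrun and I.~Nechita, \emph{Realigning random states}, J. Math. Phys. 53 (2012), 102210.

\bibitem{BCh} C.~Bordenave and D.~Chafa\"{\i}, \emph{Around the circular law}, Probab. Surv. 9 (2012), 1--89.

\bibitem{BCo} C.~Bordenave and B.~Collins, \emph{Strong asymptotic freeness for independent uniform variables on compact groups associated to nontrivial representations}, Invent. Math. 237 (2024).

\bibitem{BCSZ} W.~Bruzda, V.~Cappellini, H.-J.~Sommers and K.~\.Zyczkowski, \emph{Random quantum operations}, Phys. Lett. A 373 (2009), 320--324.

\bibitem{BSCSZ} W.~Bruzda, M.~Smaczy\'nski, V.~Cappellini, H.-J.~Sommers and K.~\.Zyczkowski, \emph{Universality of spectra for interacting quantum chaotic systems}, Phys. Rev. E 81 (2010), 066209.

\bibitem{Can} T.~Can, \emph{Random Lindblad dynamics}, J. Phys. A 52 (2019), 485302.

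\bibitem{CM} B.~Collins and S.~Matsumoto, \emph{Weingarten calculus via orthogonality relations: new applications}, ALEA 14 (2017), 631--656.

\bibitem{CS} B.~Collins and P.~\'Sniady, \emph{Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys. 264 (2006), 773--795.

\bibitem{CGH} N.~Cook, A.~Guionnet and J.~Husson, \emph{Spectrum and pseudospectrum for quadratic polynomials in Ginibre matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. 58 (2022).

\bibitem{DLTCZ} S.~Denisov, T.~Laptyeva, W.~Tarnowski, D.~Chru\'sci\'nski and K.~\.Zyczkowski, \emph{Universal spectra of random Lindblad operators}, Phys. Rev. Lett. 123 (2019), 140403.

\bibitem{FS} M.~Fukuda and P.~\'Sniady, \emph{Partial transpose of random quantum states: exact formulas and meanders}, J. Math. Phys. 54 (2013), 042202.

\bibitem{GJN} C.~Gonz\'alez-Guill\'en, M.~Junge and I.~Nechita, \emph{On the spectral gap of random quantum channels}, arXiv:1811.08847.

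\bibitem{Han} Y.~Han, \emph{Brown measure convergence for the spectrum of polynomials in Ginibre matrices}, preprint, 2026.

\bibitem{Has} M.~B.~Hastings, \emph{Random unitaries give quantum expanders}, Phys. Rev. A 76 (2007), 032315.

\bibitem{HZ} C.-W.~Ho and P.~Zhong, \emph{Brown measures of free circular and multiplicative Brownian motions with self-adjoint and unitary initial conditions}, J. Eur. Math. Soc. 25 (2023).

\bibitem{KNPPZ} R.~Kukulski, I.~Nechita, {\L}.~Pawela, Z.~Pucha{\l}a and K.~\.Zyczkowski, \emph{Generating random quantum channels}, J. Math. Phys. 62 (2021), 062201.

\bibitem{LOY} C.~Lancien, P.~Oliveira Santos and P.~Youssef, \emph{Limiting spectral distribution of random self-adjoint quantum channels}, Math. Phys. Anal. Geom. 27 (2024).

\bibitem{LPG} C.~Lancien and D.~P\'erez-Garc\'{\i}a, \emph{Correlation length in random MPS and PEPS}, Ann. Henri Poincar\'e 23 (2022), 141--222.

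\bibitem{MS} J.~A.~Mingo and R.~Speicher, \emph{Free Probability and Random Matrices}, Springer, 2017.

\bibitem{Pis} G.~Pisier, \emph{Random matrices and subexponential operator spaces}, Israel J. Math. 203 (2014), 223--273.

\bibitem{Pot} V.~P.~Potapov, \emph{The multiplicative structure of $J$-contractive matrix functions}, Amer. Math. Soc. Transl. (2) 15 (1960), 131--243.

\bibitem{RV} M.~Rudelson and R.~Vershynin, \emph{The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math. 218 (2008), 600--633.

\bibitem{Ver} R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\bibitem{Weg} F.~Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B 44 (1981), 9--15.

\end{thebibliography}

\end{document}
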